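\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\W}{\mathrm{W}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SP}{\,|\,}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\tr}{Tr}

\title[Off-diagonal bounds by energy estimates]{Off-diagonal bounds for the
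Dirichlet--to--Neumann operator by energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N_0$ be the Dirichlet--to--Neumann operator of a real symmetric elliptic
system with H\"older continuous coefficients on a bounded Lipschitz domain.
Bechtel and Ouhabaz derived $\L^p\to\L^q$ off-diagonal bounds of order one for
$\e^{-tN_0}$ from Shen's commutator theorem. We give an elementary and
self-contained proof, which covers the full range of exponents and complex time.
It uses no commutator estimate, no singular integrals and no elliptic regularity
theory. The argument consists of adding a mass to the system and summing energy
estimates over dyadic masses.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subseteq\R^{n+1}$, $n\ge1$, be a bounded Lipschitz domain with
boundary $\Gamma$, and let $\mathcal L=-\operatorname{div}A\nabla$ be a system of
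size $m\ge1$ on $\Omega$. Throughout, the coefficients are real and symmetric,
$A^{\alpha\beta}_{ij}=A^{\beta\alpha}_{ji}$, and there are $\lambda,\Lambda>0$
and $\kappa\in(0,1)$ with
\[
 \lambda|\xi|^2\le A(x)\xi\cdot\overline\xi\le\Lambda|\xi|^2,
 \qquad |A(x)-A(x')|\lesssim|x-x'|^\kappa
\]
for $x,x'\in\Omega$ and $\xi\in\C^{(n+1)m}$. The Dirichlet--to--Neumann operator
$N_0$ sends the boundary values of a solution of $\mathcal Lu=0$ to its conormal
derivative. Our purpose is a simpler proof of the following result, the main
theorem of Bechtel and Ouhabaz~\cite{BO}.

\begin{theorem*}[Off-diagonal estimates on Lipschitz domains]
Let $1<p\le2\le q<\infty$ with $p\ge\frac{2n}{n+1}$ and $q\le\frac{2n}{n-1}$, and
let $\varphi\in[0,\frac\pi2)$. Then
\[
 \|\ind_F\,\e^{-zN_0}\ind_Ef\|_q
 \lesssim(|z|\wedge1)^{\frac nq-\frac np}
 \Bigl(1+\frac{\dist(E,F)}{|z|}\Bigr)^{-1}\|\ind_Ef\|_p
\]
for all $z\ne0$ with $|\arg z|\le\varphi$, all measurable $E,F\subseteq\Gamma$
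and all $f\in\L^2(\Gamma)$.
\end{theorem*}

For $n=1$ every finite $q\ge2$ is allowed. The bound passes at once to the
shifted operator $N_0+\omega$, $\omega\ge0$, for which \cite{BO} states the case
of complex time.

The proof in \cite{BO} is a reduction to Shen's theorem~\cite{Shen} that
$[N_0,g]$ is bounded on $\L^2(\Gamma)$ for Lipschitz $g$, in the form given to it
in \cite{tEO19}. That theorem carries the difficulty. Its proof combines a
variable coefficient version of Dahlberg's bilinear estimate~\cite{Dahlberg},
Carleson measure estimates, and the nontangential maximal and square function
bounds for the $\L^2$ Dirichlet problem. For H\"older continuous systems the
latter come from layer potentials and a delicate approximation of the
coefficients~\cite{MT,KS}. The later work \cite{tEO24} does not need Shen's
theorem, but it requires a $\mathrm C^{1+\kappa}$ boundary and Green function
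estimates.

We use none of these results. Let $N_\mu$ be the Dirichlet--to--Neumann operator
of $\mathcal L+\mu^2$, and write
\begin{equation}\label{eq:telescope}
 \e^{-tN_0}=\sum_{\mu\in2^{\Z}}\bigl(\e^{-tN_\mu}-\e^{-tN_{2\mu}}\bigr).
\end{equation}
The term with mass $\mu$ has size $t\mu$, and the mass makes it decay like
$\e^{-c\mu d}$ over a distance $d$. Since $\sum_\mu t\mu\,\e^{-c\mu d}\lesssim
t/d$, the theorem follows. The decay is a weighted energy estimate
(Section~\ref{sec:sum}). The size estimate amounts to the bound
$\|u\|_{\L^2(\Omega)}\lesssim\mu^{-1/2}\|u\|_{\L^2(\Gamma)}$ for solutions of
$(\mathcal L+\mu^2)u=0$. We prove it by shifting the boundary and applying
Pythagoras' theorem (Section~\ref{sec:lifting}). Beyond Hilbert space theory, the
proof needs only the textbook facts on Sobolev spaces listed in
Section~\ref{sec:sobolev}.

Several ingredients have a history. Duhamel's formula and the
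Gagliardo--Nirenberg inequality are also used in \cite{BO}, and the exponential
weights are those of Agmon~\cite{Agmon} and Davies~\cite{Davies}. Telescoping in
the mass is a familiar way to decompose a massless Green function into scales.
The dependence of the Dirichlet--to--Neumann operator on the spectral parameter
is studied, for instance, in \cite{BtE,GKLP}. The estimates of
Section~\ref{sec:lifting} are of Rellich type and could be deduced from the
$\L^2$ theory in \cite{KS}, so the point there is the proof. Variational
estimates by inward translation go back to Savar\'e~\cite{Savare} and
Savar\'e--Schimperna~\cite{SS}, for Lipschitz coefficients; see \cite{AB} for
estimates by pull-back. We have not found elsewhere the use of
\eqref{eq:telescope} for off-diagonal bounds, or the doubling inequality
\eqref{eq:doubling} by which we reach H\"older coefficients.

\subsection*{Notation}
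Functions take values in $\C^m$, except for weights and cut-offs. We write
$\|\cdot\|_p$ and $(\cdot\SP\cdot)$ for the norm of $\L^p(\Gamma)$ and the inner
product of $\L^2(\Gamma)$. For $U\subseteq\Omega$, the symbols $\|\cdot\|_U$ and
$(\cdot\SP\cdot)_U$ refer to $\L^2(U)$. Distances are Euclidean. Implicit
constants and the letter $C$ depend only on $\Omega$, $A$, $p$, $q$ and
$\varphi$.

\section{Preliminaries}

\subsection{Sobolev spaces}\label{sec:sobolev}
The following facts are standard on bounded Lipschitz domains; see
\cite{McLean,Necas}. The trace $\tr\colon\W^{1,2}(\Omega)\to\H^{1/2}(\Gamma)$ is
bounded and onto. Its kernel $\W^{1,2}_0(\Omega)$ can be identified with the
space of functions in $\W^{1,2}(\R^{n+1})$ that vanish a.e.\ outside $\Omega$.
Friedrichs' inequality reads
\begin{equation}\label{eq:friedrichs}
 \|u\|_{\W^{1,2}(\Omega)}\lesssim\|\nabla u\|_\Omega+\|\tr u\|_2 .
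\end{equation}
If $2\le r<\infty$ and $\theta:=n-\frac{2n}r\le1$, then the Sobolev embedding
$\H^{\theta/2}(\Gamma)\subseteq\L^r(\Gamma)$ and interpolation give the
Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
 \|g\|_r\lesssim\|g\|_{\H^{1/2}(\Gamma)}^{\theta}\|g\|_2^{1-\theta}.
\end{equation}

\subsection{Dirichlet--to--Neumann operators with a mass}
For $\mu\ge0$ and $u,v\in\W^{1,2}(\Omega)$ put
\[
 \fra(u,v)=\int_\Omega A\nabla u\cdot\overline{\nabla v}\d x,\qquad
 \fra_\mu(u,v)=\fra(u,v)+\mu^2(u\SP v)_\Omega .
\]
By the Lax--Milgram lemma, each $f\in\H^{1/2}(\Gamma)$ has a unique
\emph{lifting} $P_\mu f\in\W^{1,2}(\Omega)$ with trace $f$ that is
$\fra_\mu$-orthogonal to $\W^{1,2}_0(\Omega)$. The form
$\frb_\mu(f,g)=\fra_\mu(P_\mu f,P_\mu g)$ on $\H^{1/2}(\Gamma)$ is symmetric and
non-negative. It is closed in $\L^2(\Gamma)$, because \eqref{eq:friedrichs} gives
\begin{equation}\label{eq:coercive}
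 \|g\|_{\H^{1/2}(\Gamma)}^2\lesssim\frb_\mu(g,g)+\|g\|_2^2
 \qquad\text{uniformly in }\mu .
\end{equation}
Let $N_\mu$ be the associated self-adjoint operator; $N_0$ is the operator of
\cite{BO}. By orthogonality,
\begin{equation}\label{eq:green}
 \frb_\mu(f,\tr w)=\fra_\mu(P_\mu f,w)\qquad(w\in\W^{1,2}(\Omega)).
\end{equation}
Hence, by symmetry, both $\frb_\nu(f,g)$ and $\frb_\mu(f,g)$ can be evaluated on
the pair $(P_\nu f,P_\mu g)$, so that
\begin{equation}\label{eq:difference}
 \frb_\nu(f,g)-\frb_\mu(f,g)=(\nu^2-\mu^2)(P_\nu f\SP P_\mu g)_\Omega .
\end{equation}

From now on, $\zeta\in\C$ satisfies $|\zeta|=1$ and $|\arg\zeta|\le\varphi$.

\begin{lemma}\label{lem:smoothing}
Let $p$ be as in the theorem. For $\mu\ge0$, $t>0$ and $f\in\L^2(\Gamma)$,
\[
 \frac1t\int_0^t\|\e^{-s\zeta N_\mu}f\|_2^2\d s
 \lesssim\|(1+tN_\mu)^{-1/2}f\|_2^2
 \lesssim(t\wedge1)^{n-\frac{2n}p}\|f\|_p^2 .
\]
\end{lemma}

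\begin{proof}
The first inequality is the spectral theorem, since
$\frac1t\int_0^t\e^{-2s\xi\cos\varphi}\d s\lesssim(1+t\xi)^{-1}$ for $\xi\ge0$.
Put $\tau=t\wedge1$. By \eqref{eq:GN} with $r=p'$, Young's inequality and
\eqref{eq:coercive},
\[
 \tau^\theta\|g\|_{p'}^2\lesssim\tau\|g\|_{\H^{1/2}(\Gamma)}^2+\|g\|_2^2
 \lesssim\|(1+tN_\mu)^{1/2}g\|_2^2,\qquad\theta=\tfrac{2n}p-n .
\]
The second inequality is the dual of this one.
\end{proof}

\subsection{A collar of the boundary}
The next fact is well known, see \cite{HMT}. We include the short argument.

\begin{lemma}\label{lem:collar}
There are $r_0\in(0,1]$ and a Lipschitz map $X\colon\Gamma\to\R^{n+1}$ such that
$\Theta(y,s)=y+sX(y)$ is bi-Lipschitz on $\Gamma\times[-r_0,r_0]$, maps
$\Gamma\times(-r_0,r_0)$ onto an open set, and satisfies $\Theta(y,s)\in\Omega$
exactly when $s>0$.
\end{lemma}

\begin{proof}
Let $\delta$ be the signed distance to $\Gamma$, positive in $\Omega$. Where
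$\Omega$ is the region above a Lipschitz graph, the upward unit vector $e$
satisfies $e\cdot\nabla\delta\gtrsim1$ a.e., by the cone property. Gluing these
vectors by a partition of unity yields a smooth field $X$ with
$X\cdot\nabla\delta\gtrsim1$ a.e.\ near $\Gamma$. As $X$ is continuous, it
follows that $\delta(y+sX(y))/s\gtrsim1$ for $y\in\Gamma$ and $0<|s|\le2r_0$, if
$r_0$ is small. This proves the last claim. It also gives
$|s-s'|\lesssim|y+(s-s')X(y)-y'|$ for $y,y'\in\Gamma$ and $|s|,|s'|\le r_0$,
whence
\[
 |s-s'|+|y-y'|\lesssim|y+(s-s')X(y)-y'|
 \le|\Theta(y,s)-\Theta(y',s')|+Cr_0|y-y'| .
\]
For small $r_0$ the last term can be absorbed. Openness is invariance of domain.
\end{proof}

For $0\le h\le r_0$ define the \emph{boundary layer}
$S_h=\Theta(\Gamma\times(0,h])$ and put $\Omega_h=\Omega\setminus S_h$. In the
coordinates $(y,s)$, Lebesgue measure is comparable to $\d\sigma(y)\d s$, where
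$\sigma$ is surface measure. Integrating in $s$, we obtain for
$u\in\W^{1,2}(\Omega)$
\begin{equation}\label{eq:layer}
 \|u\|_{S_h}\lesssim h^{1/2}\|\tr u\|_2+h\|\nabla u\|_\Omega,\qquad
 h^{1/2}\|\tr u\|_2\lesssim\|u\|_\Omega+h\|\nabla u\|_\Omega .
\end{equation}
The second estimate with $h=1/\mu$ shows that
\begin{equation}\label{eq:lower}
 \frb_\mu(f,f)\gtrsim\mu\|f\|_2^2\qquad(\mu\ge1/r_0).
\end{equation}

\section{A bound for the lifting follows from shifting the boundary}
\label{sec:lifting}

We first show that a solution with zero boundary values has energy $O(h)$ in
$S_h$. The idea is that a shift by $h$ almost preserves the energy. Removing a
second layer of width $h$ from the domain therefore costs almost as much as
removing the first, and by Pythagoras' theorem the two costs add up.

\begin{lemma}\label{lem:layer}
Let $v\in\W^{1,2}_0(\Omega)$ and $G\in\L^2(\Omega)$ satisfy
$\fra(v,w)=(G\SP w)_\Omega$ for all $w\in\W^{1,2}_0(\Omega)$. If $0<r\le r_0$ and
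$h_k=2^{-k}r$, then
\[
 h_k^{-1/2}\|\nabla v\|_{S_{h_k}}
 \lesssim r^{-1/2}\|\nabla v\|_\Omega+r^{1/2}\|G\|_\Omega\qquad(k=0,1,2,\dots).
\]
\end{lemma}

\begin{proof}
Let $V_h$ consist of the functions in $\W^{1,2}(\R^{n+1})$ that vanish a.e.\
outside $\Omega_h$. These spaces form a decreasing family of closed subspaces of
$V_0=\W^{1,2}_0(\Omega)$, which is a Hilbert space for the norm
$\|w\|_\fra=\fra(w,w)^{1/2}$. Let $v_h$ be the orthogonal projection of $v$ onto
$V_h$, so that $\fra(v_h,w)=(G\SP w)_\Omega$ for $w\in V_h$, and put
$\beta(h)=\|v-v_h\|_\fra$. For $0\le h\le R\le r_0$, Pythagoras' theorem and
$v_R=0$ on $S_R$ give
\begin{equation}\label{eq:pythagoras}
 \beta(R)^2=\beta(h)^2+\|v_h-v_R\|_\fra^2,\qquad
 \|\nabla v_h\|_{S_R}\lesssim\|v_h-v_R\|_\fra\le\beta(R).
\end{equation}
As $v_0=v$, it suffices to bound $h_k^{-1/2}\beta(h_k)$.

\textbf{Step 1}: The shift.

Let $0<4h\le R\le r_0$ and $\eps=h/R+h^\kappa$. Put
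$\eta(s)=\min\{1,(2-2|s|/R)_+\}$. The map $s\mapsto s+h\eta(s)$ has slope between
$\frac12$ and $\frac32$, is the identity for $|s|\ge R$, and sends $0$ to $h$ and
$h$ to $2h$. Therefore
\[
 \Psi(\Theta(y,s))=\Theta(y,s+h\eta(s))=\Theta(y,s)+h\eta(s)X(y),
\]
extended by the identity outside the collar, is a bi-Lipschitz map of $\R^{n+1}$
onto itself, with constants independent of $h$ and $R$. It satisfies
\[
 \Psi(\Omega)=\Omega_h,\quad\Psi(\Omega_h)=\Omega_{2h},\quad
 |\Psi(x)-x|\lesssim h,\quad|D\Psi-I|\lesssim h/R .
\]
Thus $Tw=w\circ\Psi$ maps $V_h$ onto $V_0$ and $V_{2h}$ onto $V_h$, and
$\|Tw\|_\fra\approx\|w\|_\fra$ on $V_h$.

Let $u,w\in V_h$. A change of variables turns $\fra(Tu,Tw)$ into
$\int_{\Omega_h}\tilde A\nabla u\cdot\overline{\nabla w}\d x$, where
$\tilde A\circ\Psi=|\det D\Psi|^{-1}D\Psi\,A\,D\Psi^\top$. We have $\tilde A=A$
outside $S_R$, and $|\tilde A-A|\lesssim\eps$ by the H\"older continuity of $A$.
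This proves the first of the estimates
\begin{equation}\label{eq:shift}
 |\fra(Tu,Tw)-\fra(u,w)|\lesssim\eps\|\nabla u\|_{S_R}\|w\|_\fra,\qquad
 \|Tw-w\|_\Omega\lesssim h\|w\|_\fra .
\end{equation}
The second follows by integrating $\partial_s(w\circ\Theta)$ from $s$ to
$s+h\eta(s)$.

\textbf{Step 2}: A doubling inequality.

Choose $w\in V_h$ with $Tw=v-Tv_h$. The equations for $v$ and $v_h$, followed by
\eqref{eq:shift} and \eqref{eq:pythagoras}, yield
\begin{align*}
 \|v-Tv_h\|_\fra^2
 &=(G\SP Tw-w)_\Omega+\fra(v_h,w)-\fra(Tv_h,Tw)\\
 &\lesssim\bigl(h\|G\|_\Omega+\eps\beta(R)\bigr)\|w\|_\fra .
\end{align*}
Hence $\|v-Tv_h\|_\fra\lesssim h\|G\|_\Omega+\eps\beta(R)$. Put
$b=\|v_h-v_{2h}\|_\fra$. Then $b\le\beta(R)$ by \eqref{eq:pythagoras}, and
$\|T(v_h-v_{2h})\|_\fra\le(1+C\eps)b$ by \eqref{eq:shift}. Since
$Tv_{2h}\in V_h$, we find
\[
 \beta(h)\le\|v-Tv_{2h}\|_\fra\le b+C\bigl(\eps\beta(R)+h\|G\|_\Omega\bigr).
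\]
On the other hand, $\beta(h)^2+b^2=\beta(2h)^2$ implies
$\beta(h)+b\le\sqrt2\,\beta(2h)$. Adding the two inequalities gives
\begin{equation}\label{eq:doubling}
 2\beta(h)\le\sqrt2\,\beta(2h)+C\bigl(\eps\beta(R)+h\|G\|_\Omega\bigr).
\end{equation}

\textbf{Step 3}: Iteration.

Put $\gamma_k=h_k^{-1/2}\beta(h_k)$ and
$M_k=r^{1/2}\|G\|_\Omega+\max_{j\le k}\gamma_j$. For $k\ge2/\kappa$ let
$\ell=\lceil\kappa k\rceil$, so that $2\le\ell\le k$. Apply \eqref{eq:doubling}
with $h=h_k$ and $R=h_{k-\ell}$, and divide by $2h^{1/2}$. Since
$\eps\le2^{1-\kappa k}$ and $(R/h)^{1/2}\le2^{(1+\kappa k)/2}$, we obtain
\[
 \gamma_k\le\gamma_{k-1}
 +C\bigl(2^{-\kappa k/2}\gamma_{k-\ell}+2^{-k/2}r^{1/2}\|G\|_\Omega\bigr).
\]
Thus $M_k\le(1+C2^{-\kappa k/2})M_{k-1}$, and the product of these factors
converges. For $k<2/\kappa$, the trivial bound $\beta\le\|v\|_\fra$ gives
$M_k\lesssim r^{-1/2}\|\nabla v\|_\Omega+r^{1/2}\|G\|_\Omega$. So this estimate
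holds for all $k$.
\end{proof}

\begin{proposition}\label{prop:lifting}
For $\mu\ge0$ and $f\in\H^{1/2}(\Gamma)$ one has
$\|P_\mu f\|_\Omega\lesssim(1+\mu)^{-1/2}\|f\|_2$.
\end{proposition}

\begin{proof}
Put $u=P_\mu f$, and let $v\in\W^{1,2}_0(\Omega)$ solve
$\fra_\mu(v,w)=(u\SP w)_\Omega$ for all $w\in\W^{1,2}_0(\Omega)$. Taking $w=v$
and using \eqref{eq:friedrichs}, we get
\[
 (1+\mu)\|\nabla v\|_\Omega+(1+\mu)^2\|v\|_\Omega\lesssim\|u\|_\Omega .
\]
Lemma~\ref{lem:layer} with $G=u-\mu^2v$ and $r=r_0/(1+\mu)$ now shows that
\[
 \|\nabla v\|_{S_h}\lesssim h^{1/2}(1+\mu)^{-1/2}\|u\|_\Omega\qquad(h=2^{-k}r).
\]
Let $\chi$ be the cut-off with $\chi(\Theta(y,s))=1-s/h$ on $S_h$ and $\chi=0$ on
$\Omega_h$. By \eqref{eq:layer},
$\|\nabla(\chi u)\|_\Omega\lesssim h^{-1/2}\|f\|_2+\|\nabla u\|_\Omega$. Test the
equation for $v$ with $(1-\chi)u\in\W^{1,2}_0(\Omega)$. As $\fra_\mu(v,u)=0$,
this gives
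\begin{align*}
 \|u\|_\Omega^2&=(G\SP\chi u)_\Omega-\fra(v,\chi u)\\
 &\lesssim\|G\|_\Omega\|u\|_{S_h}
 +(1+\mu)^{-1/2}\|u\|_\Omega\bigl(\|f\|_2+h^{1/2}\|\nabla u\|_\Omega\bigr).
\end{align*}
The claim follows on letting $h\to0$.
\end{proof}

\section{Off-diagonal bounds follow by summing over masses}\label{sec:sum}

A positive mass produces exponential decay away from the support of the data.
Put $c=\sqrt\lambda\cos\varphi/(2\Lambda)$.

\begin{lemma}\label{lem:decay}
Let $p$ be as in the theorem, let $\mu,t>0$, and let $f\in\L^2(\Gamma)$ vanish
outside a non-empty set $E\subseteq\Gamma$. Then
\[
 \int_0^t\bigl\|\e^{c\mu\dist(\cdot,E)}P_\mu\e^{-s\zeta N_\mu}f\bigr\|_\Omega^2\d s
 \lesssim\frac t\mu\,(t\wedge1)^{n-\frac{2n}p}\|f\|_p^2 .
\]
\end{lemma}

\begin{proof}
Put $u(s)=P_\mu\e^{-s\zeta N_\mu}f$, $\rho=\e^{c\mu\dist(\cdot,E)}$ and
$w=\rho-1$. Then $w$ is Lipschitz on $\overline\Omega$, vanishes on $E$, and
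satisfies $|\nabla w|\le c\mu\rho$. By the product rule and the choice of $c$,
\begin{align*}
 \Re\zeta\fra(u,w^2u)
 &\ge\lambda\cos\varphi\,\|w\nabla u\|_\Omega^2
  -2\Lambda c\mu\|w\nabla u\|_\Omega\|\rho u\|_\Omega\\
 &\ge-\tfrac14\mu^2\cos\varphi\,\|\rho u\|_\Omega^2 .
\end{align*}
Together with \eqref{eq:green}, this gives for $s>0$
\[
 \frac12\frac{\mathrm d}{\mathrm ds}\|w\,\e^{-s\zeta N_\mu}f\|_2^2
 =-\Re\zeta\fra_\mu(u,w^2u)
 \le\mu^2\cos\varphi\,\bigl(\tfrac14\|\rho u\|_\Omega^2-\|wu\|_\Omega^2\bigr).
\]
Write $\|\cdot\|$ for the norm of $\L^2((0,t)\times\Omega)$.
Proposition~\ref{prop:lifting} and Lemma~\ref{lem:smoothing} show that
\[
 \|u\|^2\lesssim\mu^{-1}t\,(t\wedge1)^{n-\frac{2n}p}\|f\|_p^2 .
\]
In particular, $\|\rho u\|$ is finite. Since $wf=0$, integrating the differential
inequality over $(0,t)$ yields $\|wu\|\le\frac12\|\rho u\|$. As $\rho=w+1$, we
conclude that $\|\rho u\|\le2\|u\|$.
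\end{proof}

\begin{proof}[Proof of the theorem]
Write $z=t\zeta$ with $t=|z|$. We may assume that $E$ and $F$ are non-empty, and
we put $d=\dist(E,F)$. Let $f,g\in\L^2(\Gamma)$ vanish outside $E$ and $F$,
respectively, and put $K=(t\wedge1)^{\frac nq-\frac np}\|f\|_p\|g\|_{q'}$. By
duality, it suffices to prove
\begin{equation}\label{eq:goal}
 |(\e^{-zN_0}f\SP g)|\lesssim K\min\{1,t/d\}.
\end{equation}
Note that $q'$ satisfies the same hypotheses as $p$. Since
$|\e^{-z\xi}|\lesssim(1+t\xi)^{-1}$ for $\xi\ge0$, the spectral theorem and
Lemma~\ref{lem:smoothing} give
\[
 |(\e^{-zN_0}f\SP g)|
 \lesssim\|(1+tN_0)^{-1/2}f\|_2\,\|(1+tN_0)^{-1/2}g\|_2\lesssim K .
\]
It remains to prove the bound $Kt/d$ when $d>0$.

Put $I(\mu)=(\e^{-zN_\mu}f\SP g)$. For $\mu,\nu\ge0$, differentiate
$(\e^{-s\zeta N_\nu}f\SP\e^{-(t-s)\bar\zeta N_\mu}g)$ with respect to $s\in(0,t)$
and use \eqref{eq:difference}. This gives Duhamel's formula
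\begin{equation}\label{eq:duhamel}
 I(\mu)-I(\nu)=\zeta(\nu^2-\mu^2)\int_0^t
 \bigl(P_\nu\e^{-s\zeta N_\nu}f\SP P_\mu\e^{-(t-s)\bar\zeta N_\mu}g\bigr)_\Omega\d s .
\end{equation}
By Proposition~\ref{prop:lifting}, the integrand is bounded by
$C\|f\|_2\|g\|_2$, so $I(\nu)\to I(0)$ as $\nu\to0$. By \eqref{eq:lower},
$I(\nu)\to0$ as $\nu\to\infty$. Hence
\[
 I(0)=\sum_{\mu\in2^{\Z}}\bigl(I(\mu)-I(2\mu)\bigr).
\]
For every $x\in\Omega$, the triangle inequality gives
$1\le\e^{-c\mu d}\,\e^{2c\mu\dist(x,E)}\,\e^{c\mu\dist(x,F)}$. Insert this into
\eqref{eq:duhamel} with $\nu=2\mu$. Then apply the Cauchy--Schwarz inequality and
Lemma~\ref{lem:decay}, once for $f$ with mass $2\mu$ and once for $g$ with mass
$\mu$. The result is
\[
 |I(\mu)-I(2\mu)|\lesssim\mu^2\,\e^{-c\mu d}\,\frac t\mu\,K .
\]
Finally, $\sum_{\mu\in2^{\Z}}\mu\,\e^{-c\mu d}\lesssim1/d$, which proves
\eqref{eq:goal}.
\end{proof}

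\begin{remark}
H\"older continuity was used only in \eqref{eq:shift}, and only to compare values
of $A$ on one segment $s\mapsto\Theta(y,s)$. The theorem therefore remains true
for bounded measurable, symmetric, elliptic coefficients that satisfy
$|A(\Theta(y,s))-A(\Theta(y,s'))|\lesssim|s-s'|^\kappa$ for $y\in\Gamma$ and
$0<s,s'\le r_0$.
\end{remark}

\begin{remark}
There are two companion results in \cite{BO}. The first gives analyticity and
maximal regularity on $\L^p(\Gamma)$ when $n=1$. It is deduced there from the
theorem above by a general extrapolation argument, so it no longer depends on
Shen's theorem. The second improves the order of decay to $1+\frac np-\frac nq$
for scalar equations on $\mathrm C^{1+\kappa}$ domains. It rests on the Poisson
bound of \cite{tEO19}, which we do not reprove, and follows directly from that
bound by Young's inequality for integral operators.
\end{remark}

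\end{document}
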